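\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\numberwithin{subsubsection}{section}
\newcommand\C{\mathbf{C}}
\newcommand\PP{\mathbf{P}}
\newcommand\Z{\mathbf{Z}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\git{/\!\!/}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
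\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Spec{Spec}

\begin{document}

\title[Kronecker moduli spaces compactify affine space]{Kronecker moduli spaces as compactifications of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a moduli space of Kronecker modules with coprime dimension
vector contains an affine space as a Zariski open subset. It follows that
every projective moduli space of stable representations of an acyclic quiver
with second Betti number one is a compactification of~$\C^n$ in the sense of
Hirzebruch. For these varieties, this provides the open cell predicted by
Reineke's conjecture on cell decompositions.

For an arbitrary dimension vector, the affine space is replaced by a variety
of tuples of matrices up to simultaneous conjugation. This is a biregular
form of Schofield's birational classification for Kronecker quivers. The main
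tool is a Euclidean algorithm whose steps are affine bundles.
\end{abstract}

\maketitle

\section{Introduction}

Problem~27 of Hirzebruch's list~\cite{Hirzebruch} asks for the compact complex
manifolds with~$b_2=1$ that contain~$\C^n$ as the complement of an analytic
subset. The projective ones are Fano varieties. They are classified
for~$n\le 3$, see Furushima~\cite{Furushima}, and Li and Zhou~\cite{LiZhou}
showed that~$\PP^n$ is the only one with a smooth boundary; see also Li and
Peternell~\cite{LiPeternell}. When the boundary is singular, deciding whether a
given rational Fano variety contains an affine space is delicate, as the work
of Prokhorov and Zaidenberg~\cite{PZ} on fourfolds of genus~$10$ shows.

Moduli spaces of quiver representations are natural candidates. For coprime
data they are rational by a theorem of Schofield~\cite{Schofield}, and
Reineke~\cite{Reineke} conjectured that they admit decompositions into affine
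cells. Such a decomposition has an open cell, so the conjecture predicts that
these varieties compactify affine spaces. Rationality alone does not imply
this: a smooth intersection of two quadrics in~$\PP^5$ is rational, but is
absent from the classification in dimension three. We prove the prediction for
all the quiver moduli spaces that fall under Hirzebruch's problem, namely those
with~$b_2=1$. We first introduce the main examples, and then state our results.

\subsubsection{Kronecker moduli spaces}
\label{ss:kronecker}
A \emph{Kronecker module} with~$m$ arrows and dimension vector~$(d,e)$ is a
family of~$m$ linear maps $u_1,\dots,u_m\colon V\to W$, where $\dim V=d\ge1$
and~$\dim W=e\ge1$. Isomorphism classes of such modules are the orbits
of~$G=\GL_d\times\GL_e$ in
\[
  R=\Hom(\C^d,\C^e)^m .
\]

\begin{definition}
The \emph{Kronecker moduli space} is the projective variety
\[
  M_m(d,e)=\Proj \C[R]^{\SL_d\times\SL_e}.
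\]
\end{definition}

We put $q(d,e)=d^2+e^2-mde$. The interesting range is~$m\ge3$
and~$q(d,e)<0$; outside of it, $M_m(d,e)$ is empty, a point or a projective
space. If moreover~$d$ and~$e$ are coprime, then~$M_m(d,e)$ is a smooth Fano
variety of dimension~$1-q(d,e)$, Picard number one and index~$m$, see
King~\cite{King} and Franzen, Reineke and Sabatini~\cite{FRS}. For~$d=1$ it is
a Grassmann variety.

\subsubsection{The open cell}
Our first result is the following

\begin{theorem*}[\ref{th:cell}]
Let~$m\ge3$ and let~$d$, $e$ be coprime positive integers with $q(d,e)<0$.
Then~$M_m(d,e)$ contains an irreducible divisor whose complement is isomorphic
to~$\C^n$, where~$n=1-q(d,e)$.
\end{theorem*}

Thus every index~$m\ge3$ carries a series of compactifications of affine
spaces with~$b_2=1$, indexed by the rational numbers~$e/d$ of an open interval.

\subsubsection{Arbitrary dimension vectors}
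Let~$h$ be the greatest common divisor of~$d$ and~$e$.
Schofield~\cite{Schofield} proved that~$M_m(d,e)$ is birational to a
quotient~$\Mat_h^p\git\GL_h$ of a space of tuples of $h\times h$ matrices under
simultaneous conjugation. We show that the whole of this quotient, with all its
singularities, embeds in the moduli space.

\begin{theorem*}[\ref{th:chart}, \ref{co:open}]
Let~$m\ge3$ and $q(d,e)<0$, and put $p=1-q(d,e)/h^2$. Then
$\Mat_h^p\git\GL_h$ is isomorphic to an open subset of~$M_m(d,e)$. This
embedding comes from an open immersion of the
stack~$[\Mat_h^p/\GL_h]$ into the stack of semi-stable Kronecker modules.
\end{theorem*}

\subsubsection{Quiver moduli with second Betti number one}
Luna's slice theorem reduces the case of an arbitrary acyclic quiver
with~$b_2=1$ to the Kronecker case. We obtain the

\begin{theorem*}[\ref{th:quiver}]
Let~$M$ be a moduli space of semi-stable representations of an acyclic quiver,
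and assume that all these representations are stable. If~$b_2(M)=1$, then~$M$
is a compactification of an affine space.
\end{theorem*}

These results fall short of Reineke's full conjecture in two respects. We do
not decompose the boundary divisor into cells, and we do not treat moduli
spaces with~$b_2\ge2$.

\subsubsection{Earlier work and method}
Engel and Reineke~\cite{ER} constructed cell decompositions for framed moduli
spaces with trivial stability. In the unframed case, cells have been sought
among the attracting sets of torus actions, see Weist~\cite{Weist}, Kinser and
Weist~\cite{KW}, and Boos and Franzen~\cite{BF}. This gives an open cell when
the source of the action is a point, but in general the components of the
fixed locus are again quiver moduli spaces. Some special dimension vectors are
elementary. For instance, when~$e=d+1$, a general pair~$(u_1,u_2)$ is rigid
with scalar automorphisms, and the entries of the other arrows are coordinates
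on an open cell.

The idea of reducing the dimension vector by a Euclidean algorithm underlies
the rationality theorems of Schofield~\cite{Schofield} and of King and
Schofield~\cite{KS}. Their reductions are birational, and one is free to shrink
the base at each step. To obtain an open cell we need reductions that are
affine bundles over the \emph{entire} smaller moduli stack. We find them by
passing to an auxiliary problem, that of a short exact sequence with two extra
maps~(\ref{de:doubled}). The reduction step~(\ref{pr:step}) is the classical
deflation of a matrix pencil. The point is that it carries the auxiliary
problem to a smaller one of the same kind, and that this problem is self-dual,
so that the step can be applied from either side.

\tableofcontents

\section{Matrix charts}

We work over~$\C$. A morphism of vector bundles is called \emph{injective} or
\emph{surjective} when it is so on every fibre. These are open conditions, and
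the cokernel, respectively the kernel, is then a vector bundle whose formation
commutes with base change. We use stacks to keep track of families and of their
automorphisms. All the stacks below classify diagrams of vector bundles.

\subsubsection{Standard bundles}
For~$h\ge1$ and~$p\ge0$, let
\[
  \cM_{h,p}=[\Mat_h^p/\GL_h]
\]
be the stack of vector bundles of rank~$h$ equipped with~$p$ endomorphisms,
and let~$\cH$ be its tautological bundle.

\begin{definition}
A vector bundle on~$\cM_{h,p}$ is \emph{standard} when it is isomorphic
to~$\cH^{\oplus a}$ for some~$a\ge0$. A \emph{chart of size~$h$} of a
stack~$\cX$ is an open immersion $\cM_{h,p}\to\cX$, for some~$p$. A vector
bundle on~$\cX$ is \emph{standard along the chart} when its pull-back is
standard.
\end{definition}

Quasi-coherent sheaves on~$\cM_{h,p}$ are equivariant modules over the
coordinate ring of~$\Mat_h^p$, and global sections are invariants.
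Since~$\GL_h$ is reductive, we have
\begin{equation}
\label{eq:vanishing}
  H^i(\cM_{h,p},\mathcal{F})=0
\end{equation}
for every~$i>0$ and every quasi-coherent sheaf~$\mathcal{F}$.

\begin{lemma}
\label{le:extension}
An extension of two standard bundles is standard.
\end{lemma}

\begin{proof}
The extension splits by~\eqref{eq:vanishing}.
\end{proof}

\begin{lemma}[Lifting of charts]
\label{le:lift}
Let~$E$ and~$F$ be vector bundles on a stack~$\cY$, and let $\cX\to\cY$ be a
torsor under the vector bundle~$\Hom(E,F)$. Assume that~$\cY$ has a chart of
size~$h$ along which~$E$ and~$F$ are standard. Then the inverse image of this
chart is a chart of size~$h$ of~$\cX$. Any bundle that is standard along the
first chart pulls back to a bundle that is standard along the second one.
\end{lemma}

\begin{proof}
Over the chart~$\cM_{h,p}$, write $E\simeq\cH^{\oplus a}$
and~$F\simeq\cH^{\oplus a'}$. The torsor is trivial there
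by~\eqref{eq:vanishing}. The inverse image of the chart is thus an open
substack of~$\cX$ isomorphic to the total space of~$\End(\cH)^{\oplus aa'}$.
This total space is~$\cM_{h,p+aa'}$, and its tautological bundle is the
pull-back of~$\cH$.
\end{proof}

\subsubsection{Review of semi-stability}
\label{ss:semistable}
We use the notation of~\ref{ss:kronecker}, and write
\[
  \cK(d,e)=[R/G]
\]
for the stack of Kronecker modules with~$m$ arrows. Here~$(g,g')\in G$
sends~$u_i$ to~$g'u_ig^{-1}$.

Let~$f\in\C[R]$ be a non-zero semi-invariant, so that
\[
  f((g,g')\cdot u)=\det(g)^{-a}\det(g')^{a'}f(u)
\]
for some integers~$a$ and~$a'$. Taking for~$g$ or~$g'$ a scalar matrix, we see
that~$f$ is homogeneous of degree~$ad=a'e$. Hence the character of~$f$ is
determined by its degree, and~$a>0$ unless~$f$ is constant.

A module is \emph{semi-stable} when some non-constant semi-invariant does not
vanish on it. The variety~$M_m(d,e)$ is the good quotient of the
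set~$R^{ss}$ of semi-stable modules~\cite{King}. For a non-constant
semi-invariant~$f$, the principal open set~$R_f$ is the inverse image
in~$R^{ss}$ of the affine open subset~$\Spec\C[R_f]^G$ of~$M_m(d,e)$.

\begin{lemma}
\label{le:injective}
If~$u$ is semi-stable, then $(u_1,\dots,u_m)\colon V\to W^{\oplus m}$ is
injective.
\end{lemma}

\begin{proof}
Assume that the~$u_i$ vanish on a common line. An element~$g\in\GL(V)$ that
acts by~$t\in\C^*$ on this line and trivially on a complement fixes~$u$.
Thus~$f(u)=t^{-a}f(u)$ for all~$t$, and every non-constant semi-invariant~$f$
vanishes at~$u$.
\end{proof}

\subsubsection{Charts are semi-stable}
We shall not need to check stability during our construction, thanks to the
following

\begin{proposition}
\label{pr:semistable}
Let~$d,e\ge1$ and $h=\gcd(d,e)$. The image of a chart
$\cM_{h,p}\to\cK(d,e)$ is $[R_f/G]$ for some non-constant semi-invariant~$f$.
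In particular it consists of semi-stable modules, and $\Mat_h^p\git\GL_h$ is
isomorphic to an open subset of~$M_m(d,e)$.
\end{proposition}

\begin{proof}
The image is~$[U/G]$ for a non-empty $G$-stable open subset~$U$ of~$R$. The
morphism $U\to\cM_{h,p}$ is a $G$-torsor, hence it is affine.
By~\eqref{eq:vanishing}, quasi-coherent sheaves on~$U$ have no higher
cohomology, and~$U$ is affine by Serre's criterion.

The zero module has an automorphism group of dimension~$d^2+e^2>h^2$, whereas
the automorphism groups of the points of~$\cM_{h,p}$ are subgroups of~$\GL_h$.
Hence~$U\ne R$. Being the complement of an affine open set, $R\setminus U$ has
pure codimension one. Its reduced equation~$f$ is unique up to a scalar, so it
is a non-constant semi-invariant. Finally
\[
  \C[R_f]^G=H^0(\cM_{h,p},\cO)=\C[\Mat_h^p]^{\GL_h}. \qedhere
\]
\end{proof}

\section{A Euclidean algorithm for doubled extensions}

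\subsubsection{Doubled extensions}

\begin{definition}
\label{de:doubled}
Let~$b$ and~$c$ be non-negative integers, not both zero. A \emph{doubled
extension} of type~$(b,c)$ over a scheme is an exact sequence of vector bundles
\[
  0\longrightarrow B\overset{\iota}{\longrightarrow}
  A\overset{\pi}{\longrightarrow} C\longrightarrow 0,
\]
with~$B$ of rank~$b$ and~$C$ of rank~$c$, together with two arbitrary morphisms
\[
  y\colon B\to A \qquad\text{and}\qquad x\colon A\to C .
\]
We denote by~$\cP(b,c)$ the stack of doubled extensions of type~$(b,c)$. A
chart of~$\cP(b,c)$ is \emph{adapted} when~$B$, $A$ and~$C$ are standard along
it.
\end{definition}

\begin{lemma}
\label{le:duality}
If~$\cP(c,b)$ has an adapted chart of size~$h$, so does~$\cP(b,c)$.
\end{lemma}

\begin{proof}
Dualizing all the bundles and transposing all the maps gives an isomorphism
$\cP(c,b)\simeq\cP(b,c)$. Along the resulting chart of~$\cP(b,c)$, the three
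bundles are sums of copies of~$\cH^*$. We precompose this chart with the
automorphism of~$\cM_{h,p}$ that dualizes the bundle and transposes its
endomorphisms. This automorphism exchanges~$\cH$ and~$\cH^*$, so the new chart
is adapted.
\end{proof}

\subsubsection{The subtraction step}
Assume that~$c\ge b\ge1$, and let~$\cP^\circ(b,c)$ be the open substack
of~$\cP(b,c)$ where $x\iota\colon B\to C$ is injective. To an object of this
substack we attach a doubled extension of type~$(b,c-b)$, by putting
\[
  B'=B,\qquad A'=C,\qquad C'=C/x\iota(B),\qquad
  \iota'=x\iota,\qquad y'=\pi y,
\]
and taking for~$\pi'\colon A'\to C'$ the projection. Since~$\pi'x$ vanishes
on~$\iota(B)$, there is a unique morphism $x'\colon A'\to C'$ such that
\begin{equation}
\label{eq:xprime}
  x'\pi=\pi'x .
\end{equation}

\begin{proposition}
\label{pr:step}
The morphism $\cP^\circ(b,c)\to\cP(b,c-b)$ so defined is a torsor under the
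vector bundle~$\End(B')$.
\end{proposition}

\begin{proof}
Let~$\cX$ be the stack whose objects are the doubled extensions
$(B',A',C',\iota',\pi',y',x')$ of type~$(b,c-b)$ equipped with a morphism
$z\colon B'\to A'$ such that
\begin{equation}
\label{eq:z}
  \pi'z=x'y' .
\end{equation}
As~$\pi'$ is surjective with kernel~$\iota'(B')$, the stack~$\cX$ is a torsor
under~$\End(B')$ over~$\cP(b,c-b)$. By~\eqref{eq:xprime}, the morphism~$z=xy$
satisfies~\eqref{eq:z}. This lifts our morphism to
$\Phi\colon\cP^\circ(b,c)\to\cX$, and we show that~$\Phi$ is an isomorphism.

Given an object of~$\cX$, put~$B=B'$, $C=A'$ and
\[
  A=\{\,(v,w)\in A'\oplus A' \mid x'v=\pi'w\,\}.
\]
This is the kernel of a surjective morphism $A'\oplus A'\to C'$, hence a vector
bundle. Define
\[
  \iota(\beta)=(0,\iota'\beta),\qquad
  \pi(v,w)=v,\qquad
  y(\beta)=(y'\beta,z\beta),\qquad
  x(v,w)=w .
\]
The morphism~$y$ takes its values in~$A$ by~\eqref{eq:z}. The sequence formed
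by~$\iota$ and~$\pi$ is exact, for it is the pull-back along~$x'$ of the
sequence formed by~$\iota'$ and~$\pi'$. Moreover~$x\iota=\iota'$ is injective.
We have thus defined a morphism $\Psi\colon\cX\to\cP^\circ(b,c)$.

The formulas $x\iota=\iota'$, $\pi y=y'$, $xy=z$ and~$x'\pi=\pi'x$ show
that~$\Phi\Psi$ is isomorphic to the identity. Conversely, start from an object
of~$\cP^\circ(b,c)$, and let~$\tilde A$ be the middle bundle of its image
under~$\Psi\Phi$. By~\eqref{eq:xprime}, the pair~$(\pi,x)$ maps~$A$
to~$\tilde A$. This is a morphism of extensions inducing the identity on~$B$
and on~$C$, hence an isomorphism. It carries~$y$ to~$(\pi y,xy)=(y',z)$, and~$x$
to the second projection. Thus~$\Psi\Phi$ is isomorphic to the identity as
well.
\end{proof}

\subsubsection{Charts for doubled extensions}

\begin{theorem}
\label{th:euclid}
The stack~$\cP(b,c)$ has an adapted chart of size~$\gcd(b,c)$.
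\end{theorem}

\begin{proof}
We argue by induction on~$b+c$. If~$c=0$, then~$\iota$ identifies~$B$
with~$A$, and a doubled extension is a bundle~$B$ with one endomorphism~$y$.
Hence $\cP(b,0)=\cM_{b,1}$, and the identity is an adapted chart. The
case~$b=0$ follows by~(\ref{le:duality}).

By~(\ref{le:duality}) again, we may now assume that~$c\ge b\ge1$. The
stack~$\cP(b,c-b)$ has an adapted chart of size $\gcd(b,c-b)=\gcd(b,c)$.
By~(\ref{pr:step}) and~(\ref{le:lift}), it lifts to a chart of the open
substack~$\cP^\circ(b,c)$, along which~$B=B'$ and~$C=A'$ are standard. The
bundle~$A$ is then standard by~(\ref{le:extension}).
\end{proof}

\section{Charts for Kronecker modules}

In this section we assume that~$m\ge3$.

\subsubsection{From Kronecker modules to doubled extensions}

\begin{proposition}
\label{pr:direct}
If $1\le d\le e\le(m-1)d$, then~$\cK(d,e)$ has a chart of size~$\gcd(d,e)$.
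\end{proposition}

\begin{proof}
We can write
\[
  e=jd+c,\qquad 1\le j\le m-2,\qquad 0\le c\le d,
\]
and we put~$b=d-c$. Then $\gcd(b,c)=\gcd(d,e)$. Let~$\cK^\circ$ be the open
substack of~$\cK(d,e)$ where
\[
  (u_1,\dots,u_j)\colon V^{\oplus j}\to W
  \qquad\text{and}\qquad
  (u_1,\dots,u_{j+1})\colon V^{\oplus(j+1)}\to W
\]
are respectively injective and surjective.

We first describe the arrows $u_1,\dots,u_{j+1}$. Let $\rho\colon W\to C$ be
the cokernel of~$(u_1,\dots,u_j)$. The bundle~$C$ has rank~$c$, and
$\pi=\rho u_{j+1}\colon V\to C$ is surjective. Let $\iota\colon B\to V$ be the
kernel of~$\pi$, which has rank~$b$. Since $\rho u_{j+1}\iota=0$, there are
unique morphisms $y_1,\dots,y_j\colon B\to V$ such that
\begin{equation}
\label{eq:relation}
  u_{j+1}\iota=u_1y_1+\cdots+u_jy_j .
\end{equation}

Conversely, consider an exact sequence $0\to B\to V\to C\to0$, with
maps~$\iota$ and~$\pi$, and arbitrary morphisms $y_1,\dots,y_j\colon B\to V$.
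Let~$W$ be the cokernel of the injective morphism
\[
  (-y_1,\dots,-y_j,\iota)\colon B\to V^{\oplus(j+1)},
\]
and let $u_1,\dots,u_{j+1}\colon V\to W$ be induced by the inclusions of the
summands. Then~\eqref{eq:relation} holds. The push-out of the given sequence
along~$(y_1,\dots,y_j)$ is an exact sequence
\begin{equation}
\label{eq:pushout}
  0\longrightarrow V^{\oplus j}\longrightarrow
  W\overset{\rho}{\longrightarrow}C\longrightarrow0
\end{equation}
with~$\rho u_{j+1}=\pi$, so the two conditions defining~$\cK^\circ$ hold. If the
data came from a module in~$\cK^\circ$, then by~\eqref{eq:relation} the new
bundle~$W$ maps to the original one. This map is a morphism of extensions
of~$C$ by~$V^{\oplus j}$, hence an isomorphism. The two constructions are
therefore inverse to each other.

Since~$j+2\le m$, we have a further arrow~$u_{j+2}$. We define a morphism
$\cK^\circ\to\cP(b,c)$ by
\[
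  A=V,\qquad y=y_1,\qquad x=\rho u_{j+2}.
\]
By the preceding discussion, $\cK^\circ$ is obtained from~$\cP(b,c)$ by three
successive choices:
\begin{enumerate}
\item
the morphisms $y_2,\dots,y_j$, that is, a point of the vector bundle
$\Hom(B,V^{\oplus(j-1)})$; this determines~$W$, $\rho$ and~$u_1,\dots,u_{j+1}$;
\item
a morphism $u_{j+2}\colon V\to W$ with~$\rho u_{j+2}=x$, that is, a point of a
torsor under $\Hom(V,V^{\oplus j})$;
\item
the remaining arrows, that is, a point of the vector bundle
$\Hom(V,W^{\oplus(m-j-2)})$.
\end{enumerate}
We start from an adapted chart of~$\cP(b,c)$~(\ref{th:euclid}). The bundles~$B$,
$V$ and~$C$ are standard along it, so it lifts through the first two steps
by~(\ref{le:lift}). The bundle~$W$ is then standard by~\eqref{eq:pushout}
and~(\ref{le:extension}), so the chart lifts through the third step too.
\end{proof}

\subsubsection{Reflections}
The other dimension vectors are reached by the reflection functors of
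Bernstein, Gelfand and Ponomarev~\cite{BGP}.

\begin{theorem}
\label{th:chart}
Let~$d$ and~$e$ be positive integers with~$q(d,e)<0$. Put $h=\gcd(d,e)$ and
$p=1-q(d,e)/h^2$. There is an open immersion $\cM_{h,p}\to\cK(d,e)$.
\end{theorem}

\begin{proof}
The stacks~$\cM_{h,p}$ and~$\cK(d,e)$ are smooth and irreducible, of respective
dimensions~$(p-1)h^2$ and~$-q(d,e)$. The value of~$p$ is thus forced, and it is
enough to find a chart of size~$h$. We argue by induction on~$d+e$.

Transposition identifies~$\cK(d,e)$ with~$\cK(e,d)$, so we may assume
that~$d\le e$. By~(\ref{pr:direct}) we may also assume that~$e>(m-1)d$.
Put~$d'=md-e$. We have $q(d,e)=d^2-ed'<0$, hence~$0<d'<d$. Moreover
\[
  q(d',d)=q(d,e),\qquad \gcd(d',d)=h,\qquad d'+d<d+e ,
\]
so that~$\cK(d',d)$ has a chart of size~$h$.

Let~$\cK'$ be the open substack of~$\cK(d',d)$ formed by the modules
$u'_i\colon V'\to V$ for which $V'\to V^{\oplus m}$ is injective.
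By~(\ref{pr:semistable}) and~(\ref{le:injective}), our chart is contained
in~$\cK'$. Taking the cokernel~$W$ of $V'\to V^{\oplus m}$ defines an
isomorphism from~$\cK'$ to the open substack of~$\cK(d,e)$ where
$V^{\oplus m}\to W$ is surjective; the inverse takes the kernel. The image of
our chart under this isomorphism is a chart of~$\cK(d,e)$.
\end{proof}

Together with~(\ref{pr:semistable}), this gives the

\begin{corollary}
\label{co:open}
Under the hypotheses of~\textup{(\ref{th:chart})}, the image of~$\cM_{h,p}$
consists of semi-stable modules, and $\Mat_h^p\git\GL_h$ is isomorphic to an
open subset of~$M_m(d,e)$.
\end{corollary}

\section{Compactifications of affine spaces}

\subsubsection{Review of equivariant line bundles}
Let~$\Gamma$ be a connected linear algebraic group with character
group~$X(\Gamma)$, acting on a smooth variety~$Y$ with~$\Pic Y=0$. Every unit
on~$Y$ is a semi-invariant, and there is an exact sequence
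\begin{equation}
\label{eq:picard}
  0\longrightarrow \cO(Y)^\times/(\cO(Y)^\times)^\Gamma
  \longrightarrow X(\Gamma)\longrightarrow \Pic^\Gamma(Y)\longrightarrow 0,
\end{equation}
see Knop, Kraft and Vust~\cite{KKV}. If~$Y$ is a principal $\Gamma$-bundle over
a variety~$M$, then $\Pic^\Gamma(Y)=\Pic M$.

\subsubsection{The coprime case}

\begin{theorem}
\label{th:cell}
Let~$m\ge3$ and let~$d$, $e$ be coprime positive integers with $q(d,e)<0$. Put
$n=1-q(d,e)$. The smooth projective variety~$M=M_m(d,e)$ contains an
irreducible divisor~$D$ such that $M\setminus D\simeq\C^n$. The class of~$D$
generates~$\Pic M$, and~$b_2(M)=1$.
\end{theorem}

\begin{proof}
For~$h=1$ conjugation is trivial, so~(\ref{co:open}) gives an open subset
of~$M$ isomorphic to~$\C^n$. Its complement~$D$ is non-empty and has pure
codimension one.

As~$d$ and~$e$ are coprime, all semi-stable modules are stable, $M$ is smooth,
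and~$R^{ss}\to M$ is a principal bundle under~$G/\C^*$, see~\cite{King,Reineke}.
The character group of~$G/\C^*$ is~$\Z$, hence~$\Pic M$ is cyclic
by~\eqref{eq:picard}. On the other hand~$\C^n$ has a trivial Picard group and
only constant units, so the components of~$D$ form a basis of~$\Pic M$.
Thus~$D$ is irreducible and generates this group.

The cohomology with compact supports of~$\C^n$ vanishes outside of
degree~$2n$. Hence $H^{2n-2}(M,\Z)\simeq H^{2n-2}(D,\Z)\simeq\Z$,
and~$b_2(M)=1$ by Poincar\'e duality.
\end{proof}

\begin{example}
The Fano variety~$M_3(5,7)$ has dimension~$32$ and index~$3$. In the proof
of~(\ref{pr:direct}) we have~$j=1$ and~$(b,c)=(3,2)$, and the morphism
$\cK^\circ\to\cP(3,2)$ has fibres of dimension~$25$. The algorithm then runs
through
\[
  (3,2)\longrightarrow(1,2)\longrightarrow(1,1)\longrightarrow(1,0),
\]
with fibres of dimensions~$4$, $1$ and~$1$, and it ends with one scalar. This
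accounts for the $25+4+1+1+1=32$ coordinates of the cell.
\end{example}

\section{Quiver moduli with second Betti number one}

\subsubsection{Review of quiver moduli}
We refer to~\cite{King,Reineke} for the following facts. Let~$Q$ be an acyclic
quiver with~$r$ vertices, and~$\alpha$ a dimension vector. Removing vertices if
necessary, we assume that no entry of~$\alpha$ vanishes. Let~$R_Q$ be the space
of representations of dimension~$\alpha$, acted on by
$G_Q=\prod_i\GL_{\alpha_i}$, and let~$\theta$ be a character of~$G_Q/\C^*$.

A representation is semi-stable when some semi-invariant whose character is a
positive multiple of~$\theta$ does not vanish on it. The good quotient~$M$ of
the set~$R_Q^{ss}$ of semi-stable representations is projective. If all these
representations are stable, then~$M$ is smooth and $R_Q^{ss}\to M$ is a
principal bundle under~$G_Q/\C^*$.

We also use the following consequence of Luna's slice theorem~\cite{Luna}. Let
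a reductive group~$\Gamma$ act on a smooth affine variety~$U$
with~$\C[U]^\Gamma=\C$. Let~$s$ be a point of the unique closed orbit, $H$ its
stabilizer, and~$N$ the normal space to the orbit at~$s$. Then~$H$ is reductive
and~$U$ is equivariantly isomorphic to~$\Gamma\times^HN$.

\subsubsection{Reduction to two vertices}
The description of the slice by a quiver, used in the next proof, is the
technique of local quivers of Le Bruyn and Procesi~\cite{LBP}.

\begin{theorem}
\label{th:quiver}
Assume that all semi-stable representations are stable and that $b_2(M)=1$.
Then~$M$ is isomorphic either to~$\PP^1$ or to one of the varieties
of~\textup{(\ref{th:cell})}. In particular~$M$ is a compactification of an
affine space.
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_k$ be irreducible equations for the components of codimension
one of~$R_Q\setminus R_Q^{ss}$. They form a basis of the group of units
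of~$R_Q^{ss}$ modulo constants, and the invariant units are constant because~$M$
is projective. By~\eqref{eq:picard}, the group~$\Pic M$ is finitely generated
of rank~$r-1-k$. Since~$M$ is projective with~$b_2=1$, this rank is one, and
\[
  k=r-2 .
\]

Let~$U\subset R_Q$ be the affine open set where none of the~$f_i$ vanishes. It
is $G_Q$-stable, and contains~$R_Q^{ss}$ with a complement of codimension at
least two. Hence $\C[U]^{G_Q}=\C$, and by Luna's theorem
\[
  U\simeq G_Q\times^HN ,
\]
where~$H$ is the automorphism group of a representation~$S$
and~$N=\Ext^1(S,S)$.

The group~$H$ is reductive and is the group of units of~$\End(S)$, so this
algebra is semi-simple. We can thus write
$S=\bigoplus_{i=1}^t\C^{a_i}\otimes S_i$, with
\[
  H=\prod_{i=1}^t\GL_{a_i}
  \qquad\text{and}\qquad
  N=\bigoplus_{i,l}\Hom(\C^{a_i},\C^{a_l})\otimes\Ext^1(S_i,S_l).
\]
We have $\Pic^{G_Q}(U)=\Pic^H(N)=X(H)$, and~\eqref{eq:picard} applied to~$U$
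gives~$t=r-k=2$. Thus~$N$ is a space of representations of a quiver with two
vertices. This quiver has no loop and no oriented cycle, for the trace along
either would be a non-constant element of $\C[N]^H=\C$. After renumbering,
$N$ is the space of Kronecker modules with~$m$ arrows and dimension
vector~$(d,e)=(a_1,a_2)$, for some~$m\ge0$.

Write $R_Q^{ss}=G_Q\times^HN'$, with~$N'$ open in~$N$. The set~$N'$ is the union
of the principal open sets defined by the restrictions to~$N$ of the
semi-invariants whose character is a positive multiple of~$\theta$. These
restrictions are semi-invariants of~$H$. None of them is a non-zero constant,
because points of~$N'$ have stabilizer~$\C^*$, and so~$0\notin N'$.
By~\ref{ss:semistable}, $N'$ is the inverse image in~$N^{ss}$ of an open subset
of~$M_m(d,e)$. This open subset is the good quotient of~$N'$ by~$H$, that is,
the variety~$M$. As~$M$ is projective and~$M_m(d,e)$ is irreducible, we
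conclude that
\[
  M=M_m(d,e)\qquad\text{and}\qquad N'=N^{ss}.
\]

In particular every point of~$N^{ss}$ has stabilizer~$\C^*$, and
$1-q(d,e)=\dim M\ge1$. This forces~$m\ge2$. If~$m=2$, then~$d=e$. The
module~$(\mathrm{id},0)$ is semi-stable with stabilizer~$\GL_d$, so~$d=1$
and~$M=\PP^1$. If~$m\ge3$, then~$m^2-4$ is not a square, so~$q(d,e)\neq0$ and
hence~$q(d,e)<0$. By~(\ref{co:open}), the zero tuple of matrices gives a
semi-stable module with stabilizer~$\GL_h$, where~$h=\gcd(d,e)$. Therefore
$h=1$, and~(\ref{th:cell}) applies.
\end{proof}

\end{document}
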